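\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[lem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\\}

\title[On the size of chaos for rough forces]{On the size of chaos for rough forces\\in the classical mean-field dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

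\begin{document}

\begin{abstract}
For $N$ classical particles with mean-field interactions and independent initial data, Bogolyubov predicted that the $(m+1)$-particle correlation function has size $N^{-m}$. Duerinckx proved this in a negative Sobolev norm for forces with $m$ bounded derivatives. For smooth data, we determine the size of correlations of every order when the force is bounded and has any number $s\ge0$ of derivatives. Up to arbitrarily small powers of $N$, the worst-case size is $N^{-m}+N^{-m/2-s/2-3/4}$ in total variation, in dimension $d\ge2$, and $N^{-m}+N^{-m/2-s-3/2}$ in the sense of distributions. The regularity thresholds for Bogolyubov's scaling are therefore $m-\frac32$ and $\frac{m-3}2$, respectively. The upper bounds rely on an expansion of the square root of the Liouville density in Fock space, combined with velocity averaging. As applications, we justify the Bogolyubov corrections for bounded forces and obtain the mean-field rate $N^{-1}$ for some unbounded ones.
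\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
Let $N$ particles $z_j=(x_j,v_j)$ evolve in $\D:=\T^d\times\R^d$, with $\T=\R/\mathbb Z$, according to
\begin{equation}\label{eq:newton}
\dot x_j=v_j,\qquad \dot v_j=\frac1N\sum_{l\ne j}K(x_j-x_l),\qquad K=-\nabla V,
\end{equation}
where $V$ is even and the initial data are independent with common density $F^\circ$. Write $F_N^t$ for their joint density at time $t$ and $F_N^{n;t}$ for its $n$-th marginal. As $N\uparrow\infty$, the latter approaches $(F^t)^{\otimes n}$, where $F$ solves the Vlasov equation
\[\partial_tF+v\cdot\nabla_xF+(K\ast F)\cdot\nabla_vF=0,\qquad F|_{t=0}=F^\circ.\]
Deviations from independence are measured by the correlation functions
\begin{equation}\label{eq:G}
G_N^n(z_1,\ldots,z_n):=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}F_N^{|B|}(z_B),
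\end{equation}
where the sum is over partitions of $\{1,\ldots,n\}$. Bogolyubov's theory~\cite{Bo} of corrections to mean field rests on the scaling
\begin{equation}\label{eq:Bog}
G_N^{m+1}=O(N^{-m}).
\end{equation}

This scaling was obtained in~\cite{PPS} for models whose BBGKY hierarchy loses no derivatives. For Newton's dynamics it is due to Duerinckx~\cite[Theorem~1 and Proposition~4.1]{D}: if $V$ is smooth and $F^\circ\in C_c^\infty(\D)$, then
\begin{equation}\label{eq:D}
\Big|\int_{\D^{m+1}}\phi^{\otimes(m+1)}G_N^{m+1;t}\Big|\le N^{-m}C_me^{C_mt}\|\phi\|_{W^{2m,\infty}}^{m+1},
\end{equation}
where $C_m$ depends on $\|K\|_{W^{m,\infty}}$. Each further order thus costs one derivative of the force. Strong norms are reached in~\cite{D} by interpolation, with a loss in the rate.

Much of the later progress concerns Brownian particles. With non-degenerate noise, Hess-Childs and Rowan~\cite{HR} proved~\eqref{eq:Bog} at all orders in a strong norm for bounded forces; see also~\cite{DJ1} for singular forces and~\cite{BD} for time-uniform bounds. Without noise, Jabin and Wang~\cite{JW} obtained the mean-field rate $N^{-1/2}$ for bounded forces, and the mean-field limit and its fluctuations are now understood for large classes of singular forces~\cite{BDJ,DJ2,DJ3}. Closest to our subject, Khoury and Jabin~\cite{KJ} proved for short times the rate $N^{-1}$ in total variation if $K\in H^2\cap W^{1,\infty}$. They also bounded a linear version of $G_N^n$ by $N^{-n/2}$ if $K\in H^n\cap W^{n-1,\infty}$. To our knowledge, \eqref{eq:D} has remained the only proof of~\eqref{eq:Bog} for $m\ge2$ without noise, and it was not known whether any differentiability of $K$ is needed. We show that it is, and we find how much.

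\subsection{Main results}
As in~\cite{D}, we take $V$ smooth and keep track of the norms that enter the constants; rough forces are then covered by approximation. We assume that $F^\circ=\varphi^2$ with $\varphi\in C_c^\infty(\D)$ real-valued. Given $s\ge0$ and $T>0$, set
\begin{equation}\label{eq:Lambda}
\Lambda_r:=\|K\|_{H^s}+\|K\|_{W^{(s-3/2)_+,\infty}}+\|\varphi\|_{W^{r,\infty}}+\sup_{\operatorname{supp}\varphi}|v|+\sup_{t\le T}\|K\ast F^t\|_{W^{r,\infty}},
\end{equation}
where $W^{\alpha,\infty}$ is the H\"older space if $\alpha$ is not an integer. The last three terms only express that the Vlasov solution is smooth.

\begin{theorem}[Correlation estimates for rough forces]\label{th:main}
Let $d\ge1$, $s\ge0$, and $T,\delta>0$. Let $V$ be smooth and even, and let $F^\circ=\varphi^2$ be a probability density as above. For all $1\le m\le N-1$ and $0\le t\le T$,
\begin{equation}\label{eq:strong}
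\|G_N^{m+1;t}\|_{L^1(\D^{m+1})}\le C\Big(N^{-m}+N^{-\frac m2-\frac s2-\frac34}\Big),
\end{equation}
and for all $\phi_0,\ldots,\phi_m\in C_b^\infty(\D)$,
\begin{equation}\label{eq:weak}
\Big|\int_{\D^{m+1}}(\phi_0\otimes\cdots\otimes\phi_m)\,G_N^{m+1;t}\Big|\le C\Big(N^{-m}+N^{-\frac m2-s-\frac32+\delta}\Big)\prod_{j=0}^m\|\phi_j\|_{W^{r,\infty}}.
\end{equation}
Here $r$ depends only on $d,m,s,\delta$, and $C$ depends only on $d,m,s,\delta,T$ and on an upper bound for $\Lambda_r$.
\end{theorem}

Both estimates are optimal, even if the force is controlled in the H\"older scale.

\begin{theorem}[Optimality]\label{th:opt}
Let $s\ge0$, $m\ge1$, $\delta>0$, and $T=4$. For each of the following statements, there are a time $t\le T$ and sequences $V_N,\varphi_N$ as in Theorem~\ref{th:main}, with $\|\nabla V_N\|_{W^{s,\infty}}$ and every $\Lambda_r$ bounded in $N$, such that it holds for all large $N$.
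\begin{enumerate}[(i)]
\item If $d\ge2$, then $\|G_N^{m+1;t}\|_{L^1}\ge N^{-\delta}\big(N^{-m}+N^{-\frac m2-\frac s2-\frac34}\big)$.
\item If $d\ge1$, then for some $\phi_0,\ldots,\phi_m\in C_c^\infty(\D)$ independent of $N$,
\[\Big|\int(\phi_0\otimes\cdots\otimes\phi_m)\,G_N^{m+1;t}\Big|\ge N^{-\delta}\big(N^{-m}+N^{-\frac m2-s-\frac32}\big).\]
\end{enumerate}
\end{theorem}

\begin{rems}\label{rem}$ $
\begin{enumerate}[(i)]
\item \emph{Thresholds:}
The scaling~\eqref{eq:Bog} holds in total variation if $s\ge m-\frac32$, endpoint included, and in distributions if $s>\frac{m-3}2$. Below these values it does not hold uniformly (with $d\ge2$ in the first case). For forces that are only bounded, it thus holds in distributions for $G_N^3$, holds up to $N^\delta$ for $G_N^4$, and fails for $G_N^5$. This is in contrast with the diffusive case~\cite{HR}.

\item \emph{Smoothness of the mean field:}
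The last term in~\eqref{eq:Lambda} vanishes for spatially homogeneous data. It is controlled by the others for every $T$ if $K$ is also bounded in $W^{1,1}$, in particular if $s\ge1$. Indeed, $\|F\|_{W^{r,\infty}}$ is controlled in terms of $\|K\ast F\|_{W^{r,\infty}}$, while $\|K\ast F\|_{W^{r+1,\infty}}\lesssim\|K\|_{W^{1,1}}\|F\|_{W^{r,\infty}}$. In general, we have $\|K\ast F\|_{W^{r,\infty}}\lesssim\|K\|_{L^\infty}\|F\|_{W^{r,\infty}}$. By a continuity argument, this gives a control for small $T$, and for any $T$ if $K$ is close enough in $L^\infty$ to a fixed smooth force.

\item \emph{Rough forces:}
If $K$ is not smooth, then in the cases of~(ii) the estimates hold uniformly for its mollifications. They pass to every weak limit of the corresponding laws $F_N$. For instance, the one-dimensional Coulomb force has bounded variation and belongs to $H^s$ for all $s<\frac12$. On any time interval it satisfies~\eqref{eq:Bog} in distributions for $m\le3$, as well as $\|G_N^3\|_{L^1}\lesssim N^{-2+\delta}$.

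\item \emph{Limitations:}
Unlike~\eqref{eq:D}, Theorem~\ref{th:main} requires a smooth square root of $F^\circ$, and we do not track the growth of constants in $T$. The examples in Theorem~\ref{th:opt} depend on $N$, so they show optimality over the class and not for each given force. We do not claim that~\eqref{eq:strong} is optimal for $d=1$.
\end{enumerate}
\end{rems}

The second term in each estimate comes from frequencies of order $\sqrt N$ in the force, whose wavelength is the size of the fluctuations of a trajectory. To capture it, we view the square root of $F_N$ as a bosonic wave function, as in~\cite{FKS,NP}. We expand it in powers of $N^{-1/2}$ in the Fock space of excitations, following the quantum theory~\cite{LNS,BPPS}. Here each order loses one derivative, while half a derivative is gained once by averaging along trajectories. This gain is a form of velocity averaging~\cite{GLPS}. It was used for mean-field limits in~\cite{DJ2,DJ3}, and~\cite{DJ3} also proceeds by constructing approximate solutions of the Liouville equation. We expand the low frequencies and absorb the high ones in a corrector with short memory. For smooth test functions, a duality argument of Aubin--Nitsche type doubles the order of accuracy. We use~\eqref{eq:D} only qualitatively, to see that the first coefficients of the expansion vanish.

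\subsection{Applications}
\subsubsection{Bogolyubov corrections}
For fixed smooth $V$, it follows from~\cite[Corollary~2 and Proposition~6.1]{D} that, in distributions,
\begin{equation}\label{eq:H}
F_N^1=F+N^{-1}H^1+O(N^{-2}),\qquad NG_N^2=H^2+O(N^{-1}),
\end{equation}
where $H^1,H^2$ solve the Bogolyubov equations linearized at $F$. These corrections remain valid down to bounded forces.

\begin{corollary}[Bogolyubov corrections]\label{cor:Bog}
In the setting of Theorem~\ref{th:main},
\begin{align*}
\|NG_N^{2;t}-H^{2;t}\|_{L^1}&\le C\big(N^{-1}+N^{-\frac s2-\frac14}\big),\\
\Big|\int_\D\phi\,\big(F_N^{1;t}-F^t-N^{-1}H^{1;t}\big)\Big|&\le C\big(N^{-2}+N^{-s-\frac32+\delta}\big)\|\phi\|_{W^{r,\infty}}.
\end{align*}
\end{corollary}

\subsubsection{Unbounded forces}
At first order, the bound on $\|K\|_{L^\infty}$ can be dropped. In dimension~$3$, the following covers power-law forces of size $|x|^{-\alpha}$ for all $\alpha<1$, attractive or repulsive.

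\begin{corollary}[Mean-field rate]\label{cor:sing}
Let $d\le3$ and $s=\frac12$, and omit the second term in~\eqref{eq:Lambda}. Then $\|F_N^{n;t}-(F^t)^{\otimes n}\|_{L^1}\le CN^{-1}$ for all $n\le N$ and $t\le T$, where $C$ depends only on $n$, $T$, and a bound on $\Lambda_r$ for some fixed $r$.
\end{corollary}

\subsection*{Plan of the article}
Section~\ref{sec:mom} contains moment bounds for bounded forces, and Section~\ref{sec:Fock} constructs approximate solutions. Theorem~\ref{th:main} and its corollaries are deduced in Section~\ref{sec:upper}. Theorem~\ref{th:opt} is proved in Section~\ref{sec:opt}.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item We set $\e:=N^{-1/2}$ and $\sigma:=s+\frac12$. Time is often omitted from the notation.
\item Constants in $\lesssim$ and $O(\cdot)$ may depend on $d,s,T$, on the fixed indices at hand, and on some $\Lambda_r$. They never depend on $N$ or on frequency parameters. Each proof uses finitely many derivatives, which determines $r$ in Theorem~\ref{th:main}.
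\item A function $\Phi$ on $\D^n$ is \emph{centered} if $\int\Phi\,F^\circ(z_i)\,dz_i=0$ for each $i$. We write $\Phi^c$ for the function obtained by centering $\Phi$ in each variable, and we set
\[O_\Phi:=\e^n\sum_{j_1,\ldots,j_n\text{ distinct}}\Phi^c(z_{j_1},\ldots,z_{j_n}),\qquad\omega_n:=\prod_{i=0}^{n-1}(1-i\e^2)\in[0,1].\]
\end{enumerate}

\section{Moment bounds along the mean-field flow}\label{sec:mom}
We first remove the mean-field motion. Let $Z_t$ be the flow of $\dot x=v$, $\dot v=K\ast F^t(x)$, and let $X_t$ be its position component. This flow preserves volume, and the derivatives of $Z_t^{\pm1}$ are $O(1)$. The formula $D_tu:=(\nabla_v(u\circ Z_t^{-1}))\circ Z_t$ defines $d$ divergence-free vector fields with smooth bounded coefficients, and $D_tX_t=0$. We write $D_j$ for $D=D_t$ acting on $z_j$, and we set
\[\bar K(z,z'):=K(X_t(z)-X_t(z'))-K\ast F^t(X_t(z)),\qquad b_j:=\frac1N\sum_{l=1}^N\bar K(z_j,z_l).\]
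Note that $\int\bar K(z,z')F^\circ(z')\,dz'=0$. Since $K(0)=0$, the variables $y_j^t:=Z_t^{-1}(z_j^t)$ follow the divergence-free vector field $\sum_jb_j\cdot D_j$. Their joint density is therefore $\Psi^2$, where
\begin{equation}\label{eq:Psi}
\partial_t\Psi=L\Psi,\qquad L:=-\sum_jb_j\cdot D_j,\qquad\Psi|_{t=0}=\varphi^{\otimes N}.
\end{equation}
This evolution is an isometry of $L^2(\D^N)$. It suffices to prove Theorem~\ref{th:main} in the variables $y_j$. We denote the fluctuation field by $\xi:=\e\sum_j(\delta_{y_j}-F^\circ)$, and we write $\xi(\phi):=\int\phi\,d\xi$.

The next result relies on the two cancellations found by Jabin and Wang~\cite{JW}. We use a supersolution in place of the relative entropy, which gives all moments and allows $F^\circ$ to vanish.

\begin{prop}\label{prop:mom}
For all $n,p\ge1$, $t\le T$, and bounded $\Phi:\D^n\to\R$,
\[\E|O_\Phi(y^t)|^p+\E\Big|\int\Phi\,d(\xi^t)^{\otimes n}\Big|^p\lesssim\sup|\Phi|^p.\]
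\end{prop}

\begin{proof}
Assume $|\Phi|\le1$. Let $M$ be the probability density proportional to $e^{-\sqrt{1+|v|^2}}$. For $1\le\lambda\le N$, set $f_\lambda:=F^\circ+\frac\lambda NM$ and $q:=\lceil\lambda\rceil$. Let $\E_\lambda$ be the expectation for independent $z_1,\ldots,z_N$ with density proportional to $f_\lambda$.

\step1{Estimates under the product measure.}
Let $w:=Df_\lambda/f_\lambda$ and $S:=\sum_jb_j\cdot w(z_j)$. We claim that
\begin{equation}\label{eq:prod}
\E_\lambda|S|^{2q}\le(C_0\lambda)^{2q},\qquad\E_\lambda|O_\Phi|^{2q}\le(C_0\lambda^{n/2})^{2q}.
\end{equation}
As $F^\circ=\varphi^2$, we have $|w|^2\lesssim M/f_\lambda$. Hence $|w|^2\lesssim N/\lambda$ and $\E_\lambda|w(z_j)|^2\lesssim1$. Given the positions $(X_t(z_l))_l$, the $b_j$'s are fixed, and the $w(z_j)$'s are independent with mean zero. Symmetrization and Khintchine's inequality yield
\[\E_\lambda|S|^{2q}\le(Cq)^q\sum_{j_1,\ldots,j_q}\E_\lambda\prod_{i=1}^q|b_{j_i}|^2|w(z_{j_i})|^2.\]
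Given $z_{j_1},\ldots,z_{j_q}$, each $b_{j_i}$ is an average of independent bounded variables and has mean $O(\lambda/N)$. By the inequalities of Hoeffding and H\"older, the conditional expectation of $\prod_i|b_{j_i}|^2$ is at most $(C\lambda/N)^q$. It remains to bound $\E_\lambda A^q$ for $A:=\frac1N\sum_j|w(z_j)|^2$. Expanding the power and distinguishing whether the last index is new, we get $\E_\lambda A^{i+1}\le C(1+i/\lambda)\E_\lambda A^i$. Thus $\E_\lambda A^q\le C^q$, which proves the first bound.

A sum over $j$ distinct indices of a kernel that is bounded by $1$ and centered for $\E_\lambda$ has $L^{2q}$ norm $O((qN)^{j/2})$. This follows by induction on $j$ from the martingale inequality $\|\sum_id_i\|_{2q}^2\le Cq\sum_i\|d_i\|_{2q}^2$. In the Hoeffding decomposition of $\Phi^c$ for $\E_\lambda$, the kernels of order $j$ are $O((\lambda/N)^{n-j})$. They contribute $O(\e^n\lambda^{n-j}(\lambda N)^{j/2})=O(\lambda^{n/2})$ to the norm of $O_\Phi$, which proves the second bound.

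\step2{Conclusion.}
Let $C_1:=e^2C_0$, let $1\le\lambda_0\le Ne^{-C_1T}$, and set $\lambda:=\lambda_0e^{C_1t}$. The function $\bar F:=e^\lambda f_\lambda^{\otimes N}$ has mass at most $e^{2\lambda}$, dominates $\Psi^2$ initially, and satisfies $(\partial_t-L)\bar F\ge(\dot\lambda+S)\bar F$. By~\eqref{eq:prod},
\[\frac d{dt}\int(\Psi^2-\bar F)_+\le e^{2\lambda}\,\E_\lambda(|S|-\dot\lambda)_+\le e^{2\lambda}\dot\lambda\,(C_0/C_1)^{2q}\le\dot\lambda e^{-2\lambda}.\]
Hence $\int(\Psi^2-\bar F)_+\le e^{-2\lambda_0}$. Using~\eqref{eq:prod} again with Markov's inequality, we obtain $\mathbb P[|O_\Phi(y^t)|>C\lambda_0^{n/2}]\le2e^{-2\lambda_0}$. As $|O_\Phi|\lesssim N^{n/2}$ everywhere, this bounds all moments of $O_\Phi$.

Finally, $\int\Phi\,d\xi^{\otimes n}$ is the sum defining $O_\Phi$, but with repeated indices allowed. Sort its terms by blocks of equal indices, and split the dependence on each block of size $l\ge2$ into a mean and a centered part. The mean carries a factor at most $N\e^l\le1$, and the centered part a factor $\e^l\le\e$. We get a bounded combination of statistics $O_{\Phi'}$ of orders $0,\ldots,n$, with bounded kernels.
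\end{proof}

\section{Approximate solutions in Fock space}\label{sec:Fock}
Given a frequency $k\le\sqrt N$, we now solve~\eqref{eq:Psi}, as well as a version with a source, by polynomials in $\e$ up to an error $O(k^{-\sigma})$.

\subsection{A polynomial representation}
Let $Q$ be the orthogonal projection of the real space $L^2(\D)$ onto $\varphi^\perp$. The bosonic Fock space over $\varphi^\perp$ consists of sequences $\chi=(\chi^{(n)})_{n\ge0}$ of symmetric functions $\chi^{(n)}\in(\varphi^\perp)^{\otimes n}$. We denote by $\Omega$ the vacuum, by $\Nc$ the number operator, and by $a_z^*,a_z$ the creation and annihilation operators, so that $(a_z\chi)^{(n-1)}=\sqrt n\,\chi^{(n)}(z,\cdot)$. An operator $W$ from $j$ to $i$ particles has the Wick quantization
\[\Op(W)\chi^{(n)}:=\frac{\sqrt{n!\,(n-j+i)!}}{(n-j)!}\,\Sym\big((W\otimes1)\chi^{(n)}\big),\qquad n\ge j.\]
In particular, $\Op(\psi)=\iint\psi(z,z')a_z^*a_{z'}^*$ for a function $\psi$ of two particles.

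Set $\|\chi\|_{r,p}^2:=\sum_n(1+n)^{2p}\|\chi^{(n)}\|_{H^r(\D^n)}^2$. Powers of $\Nc$ will be harmless, so we omit $p$: an inequality between norms $\|\cdot\|_r$ is meant for the supremum over $t\le T$, for every $p$ on the left, with a suitable larger $p$ on the right. In $\|D\chi\|_r$, the derivative acts on the first variable of each component.

We map the Fock space to $L^2(\D^N)$ by
\[J\chi:=\sum_{n=0}^N\e^n\sqrt{n!}\sum_{B\subset\{1,\ldots,N\},\,|B|=n}\chi^{(n)}(z_B)\prod_{j\notin B}\varphi(z_j).\]
The terms are orthogonal, so
\begin{equation}\label{eq:J}
\langle J\chi,J\chi'\rangle=\langle\chi,\omega_\Nc\chi'\rangle,\qquad\|J\chi\|_{L^2}\le\|\chi\|_{0,0}.
\end{equation}
This is the inverse of the excitation map of~\cite{LNS}, with a non-unitary normalization of Dyson--Maleev type that removes all square roots.

\begin{lem}\label{lem:J}
Let $W$ be an $\ell$-particle operator. For $0\le i,j\le\ell$, define $W_{(i,j)}$ between symmetric tensor powers of $\varphi^\perp$ by
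\[\langle u,W_{(i,j)}u'\rangle=\big\langle\Sym(u\otimes\varphi^{\otimes(\ell-i)}),W\Sym(u'\otimes\varphi^{\otimes(\ell-j)})\big\rangle.\]
Then
\[\e^\ell\sum_{j_1,\ldots,j_\ell\text{ distinct}}W_{j_1\ldots j_\ell}\,J=J\sum_{i,j=0}^\ell\binom\ell i\binom\ell j\e^{i+j-\ell}\prod_{l=0}^{\ell-i-1}\big(1-(\Nc+l)\e^2\big)\Op(W_{(i,j)}).\]
If the partial expectation of $W$ in the state $\varphi$ vanishes in each variable, then only terms with $i+j\ge\ell$ occur.
\end{lem}

\begin{proof}
Factor the Fock space over $L^2(\D)$ into those over $\varphi^\perp$ and $\R\varphi$, and let $a_0$ annihilate $\varphi$. Then $J\chi=\sum_n\chi^{(n)}\otimes e_n$ with $e_n:=(\e a_0)^n\varphi^{\otimes N}$. The second quantization of $W$ is $\sum_{i,j}\binom\ell i\binom\ell j\Op(W_{(i,j)})\otimes(a_0^*)^{\ell-i}a_0^{\ell-j}$. The formula follows from $\e a_0e_n=e_{n+1}$ and $\e a_0^*e_{n+1}=(1-n\e^2)e_n$. If $i+j<\ell$, then in each term of $W_{(i,j)}$ some variable carries $\varphi$ on both sides.
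\end{proof}

For multiplication by $\Phi^c$, the lemma gives
\begin{equation}\label{eq:O}
O_\Phi J=J\sum_i\e^i\mathcal O_{\Phi,i},\qquad\|\mathcal O_{\Phi,i}\chi\|_0\lesssim\sup|\Phi|\,\|\chi\|_0,
\end{equation}
where the sum is finite and the coefficients do not depend on $N$.

Next, let $P$ be either $-D$, or multiplication by $D\phi^t$ for a function $\phi^t$ whose derivatives are $O(1)$. Define
\begin{equation}\label{eq:defH}
H:=\e^2\sum_{j,l=1}^N\big(\bar K(z_j,z_l)\cdot P_j-\alpha(z_l)\big),\qquad\alpha(z'):=\int\varphi\,\bar K(\cdot,z')\cdot P\varphi.
\end{equation}
If $P=-D$, then $\alpha=0$ and $H=L$. We shall also use this definition for frequency pieces of $K$. In doing so we keep $F$ and $Z_t$ unchanged, so that $H$ is linear in $K$. We abbreviate $X_{12}^t:=X_t(z_1)-X_t(z_2)$.

\begin{lem}\label{lem:H}
We have $HJ=J\Hc$, where $\Hc=\sum_{i=0}^4\e^i\Hc_i$ has coefficients independent of $N$, and
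\[\Hc_0=\Op(\psi)+\Hc_0',\qquad\psi:=Q^{\otimes2}\Sym\big(K(X_{12})\cdot P\varphi(z_1)\,\varphi(z_2)\big).\]
For integers $r\ge0$,
\begin{align}
\|\Hc_0'\chi\|_r&\lesssim\|K\|_{L^2}\|\chi\|_r,\qquad\|\Hc_0'\chi\|_0\lesssim\|K\|_{H^{-1}}\|\chi\|_1,\label{eq:H0}\\
\|\Hc_i\chi\|_r&\lesssim\sum_{l\le r}\|K\|_{H^l}\|\chi\|_{r+i-l}\qquad(i=0,1),\label{eq:H1}\\
\|\Hc_i\chi\|_r&\lesssim\sum_{l\le r}\|K\|_{W^{l,\infty}}\|\chi\|_{r+1-l}\qquad(i\ge2).\label{eq:H2}
\end{align}
For $r=0$, the norm $\|\chi\|_1$ in~\eqref{eq:H1}--\eqref{eq:H2} can be replaced by $\|\chi\|_0+\|D\chi\|_0$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:J} with $\ell=2$ to $W:=\bar K(z_1,z_2)\cdot P_1-\alpha(z_2)$, whose two partial expectations vanish, and with $\ell=1$ to the diagonal terms in~\eqref{eq:defH}. The diagonal terms and $W-K(X_{12})\cdot P_1$ are sums of one-particle operators whose coefficients are $O(\|K\|_{H^{-1}})$ with all derivatives. They contribute only a constant to $\Hc_0$ and satisfy all the bounds. It remains to examine $K(X_{12})\cdot P_1$.

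In each remaining term, each of the two variables is either \emph{created} (it has $\varphi$ as input), \emph{annihilated} (it is tested against $\varphi$), or \emph{kept} (neither). The lowest power of $\e$ in front of a term is its number of kept variables. If $z_1$ is not kept, we let $P_1$ act on $\varphi$, which is possible as $P$ commutes with functions of $X_t$. For $g\in\{\varphi,P\varphi\}$, changing variables by $Z_t$ gives
\begin{equation}\label{eq:KL2}
\sup_x\|K(X_t(\cdot)-x)\,g\|_{L^2(\D)}\lesssim\|K\|_{L^2}.
\end{equation}

If no variable is kept, we get $\Op(\psi)$, a double annihilation with a kernel of the form $K(X_{12})g(z_1)g'(z_2)$, or $\Op(B)$ for an integral operator $B$ with such a kernel, up to projections $Q$. After the change of variables $Z_t$, the operator $B$ is a convolution with $K$ between smooth cutoffs, so its norm on $H^r$ is $O(\|K\|_{L^2})$. This gives the first bound in~\eqref{eq:H0}. For the second, write $K=\operatorname{div}\nabla\Delta^{-1}K$ and integrate by parts in an annihilated variable.

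If at most one variable is kept, Leibniz' rule and~\eqref{eq:KL2} in another variable give~\eqref{eq:H1}; we use the Cauchy--Schwarz inequality if that variable is annihilated. The only term with two kept variables is $\e^2\Op(W_{(2,2)})$. There, and only there, we estimate the derivatives of $K$ in $L^\infty$, which gives~\eqref{eq:H2}. For $r=0$, the only derivative falling on $\chi$ is $P$ itself.
\end{proof}

For $P=-D$ we write $\Lc$ instead of $\Hc$. In that case $W$ is antisymmetric, hence
\[\Lc_0=\Op(\psi)-\Op(\psi)^*+\Op(B),\]
where $B$ is antisymmetric and bounded on each $H^r(\D)$. We thus have
\[|\langle(1+\Nc)^{2p}\chi,\Lc_0\chi\rangle|\lesssim_p\|\chi\|_{0,p}^2.\]
By truncation in $\Nc$ and Gr\"onwall's inequality, $\Lc_0$ generates a propagator that is bounded for each norm $\|\cdot\|_{0,p}$, forward and backward in time.

\subsection{Averaging along trajectories}
Let $K=\sum_\lambda K_\lambda$, $\lambda=1,2,4,\ldots$, be a smooth Littlewood--Paley decomposition into odd functions.

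\begin{lem}\label{lem:av}
If the functions $g^t$ are supported in a fixed compact subset of $\D^2$, with $\|g^t\|_{W^{2,\infty}}\le\theta(t)$, then
\[\Big\|\int_0^TK_\lambda(X_{12}^t)\,g^t\,dt\Big\|_{L^2(\D^2)}\lesssim\lambda^{-\frac12}\|K_\lambda\|_{L^2}\|\theta\|_{L^2(0,T)}.\]
The same holds with $K_\lambda$ replaced by any of its derivatives.
\end{lem}

\begin{proof}
Differentiating the characteristic equations gives
\begin{equation}\label{eq:twist}
D_tX_{t'}=(t'-t)\big(\operatorname{Id}+O(|t'-t|)\big)
\end{equation}
in every $W^{r,\infty}$. After splitting $[0,T]$ into short intervals, we may assume that the error in the bracket is small. The vector fields $Y:=(D_tX_{t'})^{-1}D_t$ in $z_1$ then have coefficients $O(|t-t'|^{-1})$ in $W^{2,\infty}$. They annihilate functions of $X_t(z_1)$ and act as the gradient on functions of $X_{t'}(z_1)$. Write $K_\lambda(X_{12}^{t'})=Y\cdot Y[(\Delta^{-1}K_\lambda)(X_{12}^{t'})]$ and integrate by parts twice. Together with~\eqref{eq:KL2}, this shows that the scalar product of the integrands at times $t$ and $t'$ is
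\[O\big((1+\lambda|t-t'|)^{-2}\|K_\lambda\|_{L^2}^2\,\theta(t)\theta(t')\big).\]
Integrating in $t,t'$ proves the claim.
\end{proof}

Fix a dyadic $k\ge1$, and split $K=K^<+K^>$ with $K^<:=\sum_{\lambda\le k}K_\lambda$. We split $\psi,\Hc,\Lc$ accordingly. With $s':=(\sigma-2)_+=(s-\frac32)_+$, we have
\begin{equation}\label{eq:LP}
\begin{gathered}
\|K^<\|_{H^l}\lesssim k^{(l-s)_+},\qquad\|K^<\|_{W^{l,\infty}}\lesssim k^{(l-s')_+},\\
\|K^>\|_{L^2}+k\|K^>\|_{H^{-1}}\lesssim k^{-s},\qquad\|K^>\|_{L^\infty}\lesssim k^{-s'}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:h}$ $
\begin{enumerate}[(i)]
\item For $t_0\in[0,T]$, the function $h^t:=\int_{t_0}^t\psi^<$ satisfies $\|h^t\|_{H^r}\lesssim k^{(r-\sigma)_+}$ for all integers $r\ge0$.
\item There is a symmetric $h^\sharp\in(\varphi^\perp)^{\otimes2}$, vanishing at $t=0$, such that for all $t\le T$,
\[\|h^\sharp\|_{L^2}+\|\partial_th^\sharp-\psi^>\|_{L^2}+k^{-1}\|Dh^\sharp\|_{L^2}\lesssim k^{-\sigma}.\]
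\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi_\lambda,h_\lambda$ be the contributions of $K_\lambda$, and set $c_\lambda:=\lambda^s\|K_\lambda\|_{L^2}$, so that $\sum_\lambda c_\lambda^2\lesssim1$. Lemma~\ref{lem:av} gives $\|h_\lambda\|_{H^r}\lesssim\lambda^{r-\sigma}c_\lambda$. This proves~(i) if $r\ne\sigma$. If $r=\sigma$, we sum instead the bounds
\[|\langle h_\lambda,h_{\lambda'}\rangle_{H^r}|\le\|h_\lambda\|_{H^{r+1}}\|h_{\lambda'}\|_{H^{r-1}}\lesssim(\lambda/\lambda')\,c_\lambda c_{\lambda'},\qquad\lambda\le\lambda'.\]

For~(ii), set $h^\sharp:=\sum_{\lambda>k}h_\lambda^\sharp$, where
\[h_\lambda^{\sharp;t}:=\int_0^te^{-(t-t')/\tau_\lambda}\psi_\lambda^{t'}\,dt',\qquad\tau_\lambda:=(k/\lambda)^{3/4}.\]
Then $\partial_th_\lambda^\sharp-\psi_\lambda=-h_\lambda^\sharp/\tau_\lambda$. By~\eqref{eq:twist}, applying $D_t$ to $K_\lambda(X_{12}^{t'})$ produces $\nabla K_\lambda$ with a factor $O(t-t')$. As $\lambda\tau_\lambda\ge1$, Lemma~\ref{lem:av} yields
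\begin{equation}\label{eq:hsharp}
\|h_\lambda^\sharp\|_{H^r}+(\lambda\tau_\lambda)^{-1}\|Dh_\lambda^\sharp\|_{H^r}\lesssim\tau_\lambda^{1/2}\lambda^{r-\sigma}.
\end{equation}
It remains to observe that $\tau_\lambda^{-1/2}\lambda^{-\sigma}$ and $k^{-1}\tau_\lambda^{3/2}\lambda^{1-\sigma}$ are both at most $k^{-\sigma}(k/\lambda)^{1/8}$.
\end{proof}

\subsection{Construction of approximate solutions}
Consider a polynomial $\zeta=\sum_j\e^j\zeta_j$ of bounded degree, whose coefficients are time-dependent Fock vectors that may depend on $k$ but not on $N$. We call it \emph{admissible} if
\[\|\zeta_j\|_r\lesssim k^{(r+j-\sigma)_+}\quad\text{for all integers }j,r\ge0,\qquad\|\partial_t\zeta_0\|_0\lesssim1.\]

\begin{prop}\label{prop:app}
Let $\zeta$ be admissible, let $\Hc$ be as in Lemma~\ref{lem:H}, and let $t_0\in[0,T]$. There are an admissible $\chi=\sum_{j<\sigma}\e^j\chi_j$ vanishing at $t_0$, and a vector $\chi^\sharp$ independent of $N$ and vanishing at $t=0$, such that for all $N\ge k^2$,
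\[\|\chi^\sharp\|_0+\big\|(\partial_t-\Lc)(\chi+\chi^\sharp)-\Hc\zeta\big\|_0\lesssim k^{-\sigma}.\]
\end{prop}

\begin{proof}
We write $\psi,h,h^\sharp$ for the kernels associated with $\Lc$, and $\tilde\psi,\tilde h,\tilde h^\sharp$ for those associated with $\Hc$.

\step1{Linear estimate.}
Suppose that $\partial_tu=\Lc_0^<u+S+\Op(\tilde\psi^<)u'$ and $u^{t_0}=0$. The bound on the propagator gives $\|u\|_0+\|\partial_tu\|_0\lesssim\|S\|_0+\|u'\|_0$. We claim that
\begin{equation}\label{eq:lin}
\|u\|_r\lesssim\|S\|_r+\|u'\|_r+k^{(r-\sigma)_+}\big(\|S\|_0+\|u'\|_0+\|\partial_tu'\|_0\big).
\end{equation}
By symmetry, and up to powers of $\Nc$, it suffices to bound the Fock-valued function $z\mapsto a_zu$ in $H^r(\D)$. Write $\psi_z=\psi(z,\cdot)$, and let $B_z$ be the operator $B$ of $\Lc_0^<$ acting on $z$. The commutation relations give
\[(\partial_t-\Lc_0^<-B_z)a_zu=a_zS+\Op(\tilde\psi^<)a_zu'+2a^*(\psi_z^<)u+2a^*(\tilde\psi_z^<)u'.\]
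We remove the last two terms by subtracting $w_z:=2a^*(h_z)u+2a^*(\tilde h_z)u'$, which vanishes at $t_0$:
\begin{multline*}
(\partial_t-\Lc_0^<-B_z)(a_zu-w_z)=a_zS+\Op(\tilde\psi^<)a_zu'+(\Lc_0^<+B_z)w_z\\
-2a^*(h_z)\partial_tu-2a^*(\tilde h_z)\partial_tu'.
\end{multline*}
By Lemma~\ref{lem:h}(i), both $w_z$ and this source are bounded in $H^r(\D)$, with any weight in $\Nc$, by the right-hand side of~\eqref{eq:lin}. Since $\Lc_0^<$ does not act on $z$ and $B_z$ is bounded on $H^r(\D)$, Gr\"onwall's inequality proves~\eqref{eq:lin}.

\step2{Low frequencies.}
For $0\le l\le r$ and $\beta\ge(\sigma-j)_+$, we have
\[(l-\beta)_++(r+j-l-\sigma)_+\le(r+j-\sigma)_+.\]
This applies to $\beta=s$ if $j\ge1$, and to $\beta=s'$ if $j\ge2$. With~\eqref{eq:H1}, \eqref{eq:H2}, and~\eqref{eq:LP}, it shows that
\begin{equation}\label{eq:tame}
\|\Hc_i^<\zeta_{j-i}\|_r\lesssim k^{(r+j-\sigma)_+}\qquad\text{for }j\ge1\text{ and }0\le i\le j.
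\end{equation}
Set $\chi_j=0$ for $j\ge\sigma$. For $0\le j<\sigma$, define recursively
\[\partial_t\chi_j=\Lc_0^<\chi_j+\sum_{i=1}^j\Lc_i^<\chi_{j-i}+\sum_{i=0}^j\Hc_i^<\zeta_{j-i},\qquad\chi_j^{t_0}=0.\]
For $j=0$, apply~\eqref{eq:lin} with $u'=\zeta_0$ and $S=(\Hc_0')^<\zeta_0$. For $j\ge1$, apply it with $u'=0$, using~\eqref{eq:tame} for both $(\Hc,\zeta)$ and $(\Lc,\chi)$. As $(r-\sigma)_++(j-\sigma)_+\le(r+j-\sigma)_+$, we find by induction that $\chi$ is admissible. The polynomial $(\partial_t-\Lc^<)\chi-\Hc^<\zeta$ has only terms of degree $j\ge\sigma$. By~\eqref{eq:tame} and $\e\le1/k$, their norms $\|\cdot\|_0$ are $O(\e^jk^{j-\sigma})=O(k^{-\sigma})$.

\step3{High frequencies.}
For $\e\le1/k$, admissibility gives $\|\zeta-\zeta_0\|_0\lesssim k^{-1/2}$ and $\|\zeta\|_1\lesssim k^{(1-\sigma)_+}$. By Lemma~\ref{lem:H} and~\eqref{eq:LP},
\[\|\Hc^>\zeta-\Op(\tilde\psi^>)\zeta_0\|_0\lesssim k^{-s-\frac12}+\big(k^{-s-1}+k^{-s'-2}\big)k^{(1-\sigma)_+}\lesssim k^{-\sigma},\]
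and likewise for $\Lc^>\chi-\Op(\psi^>)\chi_0$. Define
\[\chi^\sharp:=\Op(h^\sharp)\chi_0+\Op(\tilde h^\sharp)\zeta_0.\]
By Lemma~\ref{lem:h}(ii) and admissibility,
\[\|\chi^\sharp\|_0+k^{-1}\|D\chi^\sharp\|_0+\|\partial_t\chi^\sharp-\Lc^>\chi-\Hc^>\zeta\|_0\lesssim k^{-\sigma}.\]
The only remaining term is $\Lc\chi^\sharp$. The last assertion of Lemma~\ref{lem:H} bounds it by $\|\chi^\sharp\|_0+\e\|D\chi^\sharp\|_0\lesssim k^{-\sigma}$.
\end{proof}

Apply this with $\zeta=\Omega$, $\Hc=\Lc$, and $t_0=0$, and set
\[\hat\chi:=\Omega+\chi,\qquad\tilde\Psi:=J(\hat\chi+\chi^\sharp),\qquad R:=(\partial_t-\Lc)(\hat\chi+\chi^\sharp).\]
Then $(\partial_t-L)\tilde\Psi=JR$ and $\tilde\Psi|_{t=0}=\varphi^{\otimes N}$. Duhamel's formula and~\eqref{eq:J} give, for $N\ge k^2$,
\begin{equation}\label{eq:app}
\|R\|_0+\|\Psi-\tilde\Psi\|_{L^2}+\|\Psi-J\hat\chi\|_{L^2}\lesssim k^{-\sigma}.
\end{equation}

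\section{Estimates on correlations}\label{sec:upper}
In this section we prove Theorem~\ref{th:main} and its corollaries. Say that a sequence $(\Gamma_N)_N$ in a Banach space has an \emph{expansion of order} $\beta>0$ if $\Gamma_N=\sum_{0\le j<\beta}c_j\e^j+O(\e^\beta)$, with coefficients $c_j=O(1)$ independent of $N$. This property is stable under products. We detect it by a form of Campanato's criterion.

\begin{lem}\label{lem:camp}
Let $\Gamma_N=O(1)$. Assume that for each dyadic $k$ there is a polynomial $\Pi_k$, of degree at most $n_*$, with $\Gamma_N=\Pi_k(\e)+O(k^{-\beta})$ for all $N\ge k^2$. If $\beta$ is an integer, assume also that the coefficients of $\Pi_k$ are $O(1)$. Then $\Gamma_N$ has an expansion of order $\beta$.
\end{lem}

\begin{proof}
Write $\Pi_k=\sum_jc_j^k\e^j$. Lagrange interpolation at $\e=1/(2ki)$, $1\le i\le n_*+1$, gives $c_j^1=O(1)$ and $c_j^{2k}-c_j^k=O(k^{j-\beta})$. For $j<\beta$ we deduce $c_j^k=c_j+O(k^{j-\beta})$ for some $c_j=O(1)$. For $j\ge\beta$ we have $c_j^k=O(k^{j-\beta})$. Now choose $k\le\sqrt N<2k$.
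\end{proof}

The polynomials come from the following observation. The coefficient of $\e^{2l}$ in $\omega_n$ is at most $n^{2l}/l!$ in absolute value, and $0\le\omega_n\le1$. Hence $\omega_n$ differs from its Taylor polynomial of degree less than $2q$ by $O_q((n\e)^{2q})$. By~\eqref{eq:J}, if $u,u'$ are Fock-valued polynomials in $\e$ of bounded degree, then
\begin{equation}\label{eq:poly}
\langle Ju,Ju'\rangle=\Pi(\e)+O_q\big(\e^{2q}\|u\|_0\|u'\|_0\big)
\end{equation}
for a polynomial $\Pi$ of bounded degree. Its coefficients are $O(1)$ if those of $u,u'$ are.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first reduce both estimates to the existence of expansions.

\step1{Reduction.}
Define the measures $\gamma_N^n:=\e^{-n}\E[\bigotimes_{j\le n}(\delta_{y_j}-F^\circ)]$, so that
\begin{equation}\label{eq:gamma}
\int\Phi\,d\gamma_N^n=\omega_n^{-1}\langle\Psi,O_\Phi\Psi\rangle.
\end{equation}
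Joint cumulants of order at least two are invariant under deterministic shifts. Hence $\e^{-m-1}G_N^{m+1}$ is given by~\eqref{eq:G} with each $F_N^n$ replaced by $\gamma_N^n$. Suppose that all $\gamma_N^n$ have expansions of order $\beta$, either in total variation or when tested against $\phi^{\otimes n}$. Then so does $\e^{-m-1}G_N^{m+1}$. Since $V$ is smooth, \eqref{eq:D} shows that this quantity, tested against $\phi^{\otimes(m+1)}$, is $O_{V,\phi}(\e^{m-1})$ as $N\uparrow\infty$. Such test functions determine symmetric measures, so the coefficients of degree less than $m-1$ vanish. We conclude, now with uniform constants, that
\begin{equation}\label{eq:red}
G_N^{m+1}=O(\e^{2m}+\e^{m+1+\beta})
\end{equation}
in the same sense. The case $\beta=\sigma$ is~\eqref{eq:strong}. The case of $\beta<2\sigma+1$ close to $2\sigma+1$ gives~\eqref{eq:weak}, by polarization.

\step2{Total variation.}
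Proposition~\ref{prop:mom}, \eqref{eq:O}, and~\eqref{eq:app} give
\[|\langle\Psi,O_\Phi\Psi\rangle-\langle J\hat\chi,O_\Phi J\hat\chi\rangle|\le\|\Psi-J\hat\chi\|\big(\|O_\Phi\Psi\|+\|O_\Phi J\hat\chi\|\big)\lesssim k^{-\sigma}\sup|\Phi|.\]
As $\hat\chi$ is admissible of degree less than $\sigma$, its coefficients are bounded for $\|\cdot\|_0$. By~\eqref{eq:O} and~\eqref{eq:poly}, Lemma~\ref{lem:camp} applies with $\beta=\sigma$ to $\Phi\mapsto\langle\Psi,O_\Phi\Psi\rangle$, in the dual of $C_0(\D^n)$. Since $\omega_n^{-1}$ has expansions of every order, $\gamma_N^n$ has one of order $\sigma$ in total variation.

\step3{Smooth test functions.}
Fix $t_0\le T$, $n\ge1$, a test function $\phi$, and a non-integer $\beta\in(0,2\sigma)$. Define
\begin{equation}\label{eq:A}
A\phi(z'):=\int\bar K(\cdot,z')\cdot D\phi\,F^\circ=-\int\phi\,\bar K(\cdot,z')\cdot DF^\circ.
\end{equation}
Up to the change of variables $Z_t$ and a constant, this is a convolution with $K$, so $A$ is bounded on each $W^{r,\infty}$. Let $\phi^t$ solve $\partial_t\phi^t+A\phi^t=0$ with $\phi^{t_0}=\phi$. Let $U$ be the multiplication operator~\eqref{eq:defH} for $P=D\phi^t$, for which $\alpha=A\phi^t$, and let $Y:=\xi(\phi^t)=O_{\phi^t}$. Along trajectories we have $\dot Y=\e U$. Hence
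\begin{equation}\label{eq:onestep}
\E[Y^n]\big|_{t=t_0}=\E[Y^n]\big|_{t=0}+n\e\,\Gamma_N,\qquad\Gamma_N:=\int_0^{t_0}\langle\Psi,\mathsf O\Psi\rangle\,dt,\qquad\mathsf O:=UY^{n-1}.
\end{equation}
By independence, the initial term is a polynomial in $\e$ with bounded coefficients. We claim that $\Gamma_N$ has an expansion of order $\beta$.

The function $U$ is the sum of a bounded function and a statistic $O_\Phi$ of order $2$ with bounded kernel. By Proposition~\ref{prop:mom} and~\eqref{eq:O}, for all $p$,
\begin{equation}\label{eq:Op}
\|\mathsf O^p\Psi\|+\|\mathsf O^p\tilde\Psi\|\lesssim1,\qquad\|\mathsf OJ\chi^\sharp\|\lesssim k^{-\sigma}.
\end{equation}
With $E:=\Psi-\tilde\Psi$, we decompose
\[\langle\Psi,\mathsf O\Psi\rangle=\langle\tilde\Psi,\mathsf O\tilde\Psi\rangle+2\langle E,\mathsf O\tilde\Psi\rangle+\langle E,\mathsf OE\rangle.\]
By H\"older's inequality, the last term is at most $\|E\|^{2-1/p}\|\mathsf O^pE\|^{1/p}$, which is $O(k^{-\beta})$ for large $p$.

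We treat the middle term by duality. By Lemma~\ref{lem:J}, $YJ=J\mathcal Y$ for a polynomial $\mathcal Y$ whose coefficients and their time derivatives are bounded for all norms $\|\cdot\|_r$. Thus $\zeta:=\mathcal Y^{n-1}\hat\chi$ is admissible, and $\mathsf OJ\hat\chi=J\Hc\zeta$, where $UJ=J\Hc$. Proposition~\ref{prop:app} and~\eqref{eq:Op} provide a polynomial $\theta$ with $\|\theta\|_0\lesssim1$ such that, in $L^2$,
\[(\partial_t-L)J\theta=\mathsf O\tilde\Psi+O(k^{-\sigma}),\qquad J\theta^{t_0}=O(k^{-\sigma}).\]
Recall that $L$ is antisymmetric, $(\partial_t-L)E=-JR$, $E|_{t=0}=0$, and $\|E\|\lesssim k^{-\sigma}$. Integrating by parts, we obtain
\[\int_0^{t_0}\langle E,\mathsf O\tilde\Psi\rangle\,dt=\int_0^{t_0}\langle JR,J\theta\rangle\,dt+O(k^{-2\sigma}).\]
Both $\langle\tilde\Psi,\mathsf O\tilde\Psi\rangle$ and $\langle JR,J\theta\rangle$ are of the form~\eqref{eq:poly}, with $\|u\|_0,\|u'\|_0\lesssim1$ for $N\ge k^2$. Lemma~\ref{lem:camp} proves the claim.

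By~\eqref{eq:onestep} and polarization, all mixed moments of $\xi$ against smooth functions have expansions of order $\beta+1$. For centered $\phi$, Newton's identities express $O_{\phi^{\otimes n}}$ as a fixed polynomial in the power sums $\sum_j(\e\phi(y_j))^l$. These equal $\xi(\phi)$ for $l=1$, and $\e^{l-2}\int\phi^lF^\circ+\e^{l-1}\xi(\phi^l)$ for $l\ge2$. By~\eqref{eq:gamma}, $\int\phi^{\otimes n}d\gamma_N^n$ has an expansion of order $\beta+1$, as required in Step~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Bog}]
We have shown that $NG_N^2$ has an expansion of order $\sigma$ in total variation, and that $\e^{-1}\int\phi\,(F_N^1-F)$ has one of any order less than $2\sigma+1$. Their coefficients of degree less than $2$ and $3$, respectively, are identified by~\eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sing}]
Here $\sigma=1$ and $\hat\chi=\Omega+\chi_0$. In the proof of~\eqref{eq:app}, an $L^\infty$ bound on $K$ was needed only for the term $\e^2\Op(W_{(2,2)})(\hat\chi+\chi^\sharp)$. For $d\le3$, the embeddings $H^{1/2}\subset L^3$ and $H^1\subset L^6$ on $\T^d$ give $\|K(X_{12})u\|_{L^2}\lesssim\|K\|_{H^{1/2}}\|u\|_{H^1}$. We have $\|\hat\chi\|_1\lesssim1$ and $\|\hat\chi\|_2\lesssim k$. Summing~\eqref{eq:hsharp} gives $\|h^\sharp\|_{H^1}\lesssim1$ and $\|Dh^\sharp\|_{H^1}\lesssim k$, hence $\|D\chi^\sharp\|_1\lesssim k$. The term in question is therefore $O(\e^2k)$, and~\eqref{eq:app} still holds.

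Take $k\le\sqrt N<2k$ and $|\Phi|\le1$ on $\D^n$. Expanding around $J\hat\chi$, and using $|O_\Phi|\lesssim\e^{-n}$ in place of Proposition~\ref{prop:mom}, we get
\[\langle\Psi,O_\Phi\Psi\rangle=\langle J\hat\chi,O_\Phi J\hat\chi\rangle+O(\e+\e^{2-n}).\]
The first term is $O(1)$. For $n=1$ it is $O(\e)$, since $\hat\chi$ has only even components and $\mathcal O_{\Phi,0}$ changes parity. Thus $\e^n\gamma_N^n=O(\e^2)$ in total variation for all $n\ge1$. Expanding $\bigotimes_j(F^\circ+(\delta_{y_j}-F^\circ))$ gives the result.
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}
We finally prove Theorem~\ref{th:opt}. We perturb a solvable system at frequencies slightly below $\sqrt N$, and we compute one Taylor coefficient in the amplitudes of the perturbation. Throughout, $0<\eta<\frac14$ is small, $k$ is an integer comparable to $N^{1/2-\eta}$, $N$ is large, and
\[|\Phi|_r:=\sum_{j\le r}k^{-j}\|\nabla^j\Phi\|_{L^\infty}.\]

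\subsection{Reduction to a Taylor coefficient}
Let $K_0$ be a fixed smooth force. In this section, $F,Z_t,D$ refer to its Vlasov solution, and $y_j,\xi$ are defined with this flow. The particles instead follow~\eqref{eq:newton} with $K:=K_0+\sum_ia_iK_i$, where $|a_i|\le1$ and the finitely many $K_i=-\nabla V_i$ are odd and satisfy
\[|K_i|_r\lesssim_rN^{-\eta},\qquad|K_i\ast F^t|_r\lesssim_rN^{-1}\qquad\text{for all }r.\]
By Remark~\ref{rem}(ii), the Vlasov solution $F_a$ for $K$ has a uniformly smooth mean field.

\begin{lem}\label{lem:Taylor}
Let $|\Phi|_r\lesssim_r1$ for all $r$, and let $\Gamma(a):=\E[\Phi(y_1^t,\ldots,y_n^t)]$. For every multi-index $\nu$ and every $p$,
\[|\partial_a^\nu\Gamma(0)|\lesssim_{\nu,p,\eta}\sup_{|a_i|\le1}|\Gamma(a)|+N^{-p}.\]
\end{lem}

\begin{proof}
We have $\frac d{dt}\|F_a-F\|_{L^1}\le\|K\ast F_a-K_0\ast F\|_{L^\infty}\|\nabla_vF\|_{L^1}$, hence $\|F_a-F\|_{L^1}\lesssim N^{-1}$. Proposition~\ref{prop:mom} for the force $K$ then shows that the measures $M_n:=\E[\xi^{\otimes n}]$ are bounded in total variation. Let $A[K]$ denote the operator~\eqref{eq:A}, and set $K':=K-K_0$. Newton's equations give
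\[\partial_t\xi(\phi)=\xi(A[K]\phi)+\int(K'\ast F)(X_t)\cdot D\phi\,d(\e^{-1}F^\circ+\xi)+\e\iint K(X_{12})\cdot D\phi(z_1)\,d\xi^{\otimes2}.\]
Therefore
\[\partial_tM_n(\Phi)=M_n\Big(\sum_{j\le n}A[K_0]_j\Phi\Big)+\sum_{|n'-n|\le1}M_{n'}(R_{n,n'}\Phi),\]
where $R_{n,n'}$ is affine in $a$ and $|R_{n,n'}\Phi|_r\lesssim N^{-\eta}|\Phi|_{r+1}$. Here we used $\e k\lesssim N^{-\eta}$ and the second formula in~\eqref{eq:A}, which also shows that $A[K_0]$ is bounded for $|\cdot|_r$. The initial data do not depend on $a$. After $q$ iterations of Duhamel's formula, $M_n(\Phi)$ is thus a polynomial in $a$ of degree less than $q$, up to $O_q(N^{-q\eta})$.

By inclusion--exclusion on coinciding indices, $\Gamma$ is a bounded combination of such moments. Hence $\Gamma=\Pi+O_q(N^{-q\eta})$ for a polynomial $\Pi$ of degree less than $q$. Equivalence of norms bounds the coefficients of $\Pi$ by $C_q(\sup|\Gamma|+N^{-q\eta})$. For $|a|\le1/N$, the force has a bounded Lipschitz constant. Differentiating Newton's equations, the derivatives of $\Gamma$ of order $|\nu|+1$ are then $O(N^{C_\nu})$ on this set. For $0<h\le1/N$, interpolation yields
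\[|\partial^\nu(\Gamma-\Pi)(0)|\lesssim_qh^{-|\nu|}N^{-q\eta}+hN^{C_\nu}.\]
Choose $h=N^{-p-C_\nu-1}$, and then $q$ large.
\end{proof}

From now on the particles are numbered from $0$. Sections~\ref{sec:ex1} and~\ref{sec:ex2} produce the second terms in Theorem~\ref{th:opt}(i) and~(ii), and the term $N^{-m}$ is obtained at the end. For given $m,s$, we select the example that corresponds to the larger term.

\subsection{Total variation}\label{sec:ex1}
Let $d\ge2$, $K_0=0$, $F^\circ=f(v)$, and $t=1$. Then $X_t=x+tv$ and $D_t=\nabla_v-t\nabla_x$. With $v^*:=e_1-2e_2$, choose $f=\varphi^2$ such that $f(0),f(v^*)>0$, $\nabla f(v^*)=0$, and $(2e_1+e_2)\cdot\nabla f(0)>0$.

Let $\varsigma_j=\pm1$ be the Rudin--Shapiro signs, which satisfy $\sup_x|\sum_{j\le k}\varsigma_je^{ijx}|\lesssim\sqrt k$, cf.~\cite{Ru}. Set $\kappa_1^j:=2\pi(ke_1+je_2)$, and $\kappa_l:=2\pi2^le_1$ for $2\le l\le m$. Define
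\[V_1:=N^{-\eta}k^{-s-\frac32}\sum_{j=1}^k\varsigma_j\cos(\kappa_1^j\cdot x),\qquad V_l:=N^{-\eta}\cos(\kappa_l\cdot x).\]
Bernstein's inequality gives $\|K_1\|_{H^r\cap W^{r,\infty}}\lesssim N^{-\eta}k^{r-s}$ for all real $r\ge0$, and all mean fields vanish. We use the test function
\[\Phi:=\sum_{j=1}^k\varsigma_j\vartheta_j(v)\,e^{-i\kappa_1^j\cdot(x_0-x_1)}\prod_{l=2}^me^{-i\kappa_l\cdot(x_0-x_l)},\qquad\vartheta_j(v):=\vartheta\big(\kappa_1^j\cdot(v_0-v_1)\big)\,\vartheta_*(v).\]
Here $\vartheta,\vartheta_*\ge0$ are fixed bump functions with small supports, equal to $1$ near $0\in\R$ and near $(v_0,\ldots,v_m)=(0,v^*,0,\ldots,0)$, respectively. As $|(v_0-v_1)\cdot e_2|\ge1$ on the support of $\vartheta_*$, the supports of the $\vartheta_j$'s have bounded overlap, so $|\Phi|_r\lesssim1$. Moreover, $\vartheta_j=0$ unless $j/k$ is close to $\frac12$, and $\int\vartheta_j\gtrsim1/k$ for a positive fraction of the $j$'s.

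In each term of $\Phi$, no nonempty proper subset of the particles $0,\ldots,m$ has total spatial frequency zero. By translation invariance, only the trivial partition contributes in~\eqref{eq:G}. Thus, in the variables $y_j$,
\[|\Gamma(a)|=\Big|\int\Phi\,G_N^{m+1}\Big|\lesssim\|G_N^{m+1}\|_{L^1}.\]

We compute $\partial_{a_1}\cdots\partial_{a_m}\Gamma(0)$ by Duhamel's formula. Each $V_l$ acts once, at a time $t_l$, on one pair of particles, and these pairs form a graph with $m$ edges. Each connected component has total frequency zero. A contributing graph therefore connects $0,\ldots,m$, so it is a tree on these vertices. Fix the $j$-th term of $\Phi$ and write $\kappa_1=\kappa_1^j$. Removing the edge of $V_l$ separates a set $I$ from $0$, and this edge carries the frequency $\pm\sum_{l'\in I}\kappa_{l'}$. For $k>2^{m+1}$, comparing first coordinates forces $I=\{l\}$. The tree is thus the star with center $0$.

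Up to the amplitudes of the potentials and a nonzero constant, we are left with the chronological product of the operators
\[N^{-1}e^{i\kappa_l\cdot(x_0-x_l+t_l(v_0-v_l))}\,\kappa_l\cdot(D_0-D_l)\big|_{t=t_l},\qquad1\le l\le m,\]
applied to $f^{\otimes(m+1)}$. The top order $k^m$ arises when $t_l>t_1$ for all $l\ge2$ and each of these operators differentiates the phase of the first one. Each then gives the factor $i(t_1-t_l)\kappa_l\cdot\kappa_1=4\pi^2i\,2^lk\,(t_1-t_l)$. Hence, for a constant $c_m\ne0$,
\[\partial_{a_1}\cdots\partial_{a_m}\Gamma(0)=c_mN^{-m-m\eta}k^{m-s-\frac32}\sum_j\int\vartheta_j(v)\big(I_j(v)+O(k^{-1})\big)\,dv,\]
where
\[I_j:=\frac{\kappa_1^j}k\cdot(\nabla_{v_0}-\nabla_{v_1})f^{\otimes(m+1)}\int_0^1e^{it\kappa_1^j\cdot(v_0-v_1)}\prod_{l=2}^m\Big(\int_t^1(t'-t)e^{it'\kappa_l\cdot(v_0-v_l)}dt'\Big)dt.\]
On the support of $\vartheta_j$ all phases are small, so $\operatorname{Re}I_j\gtrsim1$ by the choice of $f$. Lemma~\ref{lem:Taylor} provides some $a$ for which
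\[\|G_N^{m+1}\|_{L^1}\gtrsim N^{-m-m\eta}k^{m-s-\frac32}\gtrsim N^{-\frac m2-\frac s2-\frac34-2m\eta}.\]
Since $\eta$ is arbitrarily small, this is the required bound.

\subsection{Smooth test functions}\label{sec:ex2}
We now use two harmonic clusters. Their frequencies depend on their masses, and they are in resonance only when the masses agree up to $O(1/k)$.

\step1{Setting.}
Let $V_0$ be smooth and even, equal to $|x|^2$ for $|x|\le\frac1{20}$, and supported in $|x|\le\frac1{10}$. Let $f_A$ be a radial nonincreasing probability density on $\R^{2d}$, with a smooth square root and small support, and let $f_B:=2^{2d}f_A(2\,\cdot)$. For $\theta\in[\frac13,\frac23]$ and $k\equiv1$ modulo $3$, set
\[F^\circ:=\theta f_A(x-\tfrac13e_1,v)+(1-\theta)f_B(x,v),\qquad K_1:=\alpha\,e_1\sin(\kappa\,x\cdot e_1),\]
with $\kappa:=2\pi k$ and $\alpha:=N^{-\eta}k^{-s}$. Since $F$ is smooth, $K_1\ast F=O(k^{-\infty})$, and Lemma~\ref{lem:Taylor} applies uniformly in $\theta$.

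Let $A,B$ be the sets of particles in the two clusters. Up to time $4$ the clusters stay small and apart. Indeed, as long as they do, each is a harmonic system with a forcing $O(\alpha)$, with respective frequencies
\[\nu_A=\sqrt{2|A|/N},\qquad\nu_B=\sqrt{2|B|/N}.\]
Let $\phi_1=\ldots=\phi_m$ be a cutoff equal to $1$ near the first cluster and $0$ near the second, and let $\phi_0:=(v\cdot e_1)\phi_1$. Only first coordinates matter below, and we drop $e_1$. Set $p(\theta,a):=\E[v_0(4)\,|\,0\in A]$. The variables $\phi_1(z_j^t)=\mathbf 1_{j\in A}$ are independent Bernoulli variables with parameter $\theta$. At time $4$, it follows that
\begin{equation}\label{eq:Russo}
\int(\phi_0\otimes\cdots\otimes\phi_m)G_N^{m+1}=\E\Big[\phi_0(z_0)\prod_{j=1}^m(\phi_1(z_j)-\theta)\Big]=\frac{\theta^{m+1}(1-\theta)^m}{(N-1)\cdots(N-m)}\,\partial_\theta^mp(\theta,a).
\end{equation}
For the first identity, center the last $m$ variables in the cumulant; every block not containing $0$ then has zero expectation. The second follows by differentiating the product Bernoulli measure.

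\step2{Second variation.}
We condition on $A\ni0$ and assume $|A|/N=\frac12+\rho/\kappa$ with $\rho$ bounded. Write $x_{ij}=x_i-x_j$. Internal forces cancel in the total momentum of $A$, so by exchangeability,
\[\E[v_0(4)]=\frac{a\alpha}{N|A|}\sum_{i\in A,\,j\in B}\int_0^4\E\sin(\kappa x_{ij}(t))\,dt.\]
At $a=0$, the response of $x_i$ after a time $u$ to an impulse on a particle $i'$ of the same cluster is $\delta_{ii'}\sin(\nu u)/\nu+O(1/N)$, where $\nu$ is the frequency of that cluster. The second derivative in $a$ therefore involves the averages $\E[\cos(\kappa x_{ij}(t))\sin(\kappa x_{i'j'}(t-u))]$ for the unperturbed linear dynamics. If $\{i',j'\}\ne\{i,j\}$, one of $i,j$ is absent from $\{i',j'\}$. The phases then have a gradient of size comparable to $\kappa$ in its initial data, and the average is $O(k^{-\infty})$. Hence, for any $i\in A$ and $j\in B$,
\[\partial_a^2\E[v_0(4)]\big|_{a=0}=\frac{2\alpha^2\kappa|B|}{N^2}\int_0^4\!\!\int_0^tS(u)\,\E\big[\cos(\kappa x_{ij}(t))\sin(\kappa x_{ij}(t-u))\big]\,du\,dt+O(k^{-\infty}),\]
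where $S(u)=\sin(\nu_Au)/\nu_A+\sin(\nu_Bu)/\nu_B+O(1/N)$.

Write $x_{ij}=\frac13+\tilde x_i-\tilde x_j$, where the displacements $\tilde x_i,\tilde x_j$ from the initial centers are independent symmetric processes. The last expectation then equals
\[\tfrac12\sin(\tfrac{2\kappa}3)\,C_AC_B,\qquad C_A:=\E\cos\big(\kappa(\tilde x_i(t)+\tilde x_i(t-u))\big),\]
with $C_B$ defined similarly, and $\sin(\frac{2\kappa}3)=-\frac{\sqrt3}2$. The sum $\tilde x_i(t)+\tilde x_i(t-u)$ equals
\[2\cos(\tfrac{\nu_Au}2)\Big(\tilde x_i(0)\cos\big(\nu_A(t-\tfrac u2)\big)+v_i(0)\,\nu_A^{-1}\sin\big(\nu_A(t-\tfrac u2)\big)\Big)\]
plus a linear form in the data of the cluster with coefficients $O(1/N)$. The particles other than $i$ thus contribute to $C_A$ a factor $1+O(\kappa^2/N)=1+o(1)$.

Set $g(w):=\int\cos(wx\cdot e_1)f_A$, and substitute $u=\pi+w/\kappa$. We have $\nu_A=1+\rho/\kappa+O(\kappa^{-2})$ and $\nu_B=1-\rho/\kappa+O(\kappa^{-2})$. By radial symmetry, as $N\uparrow\infty$,
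\[C_A\to g(w+\pi\rho),\qquad C_B\to g\big(\tfrac12(w-\pi\rho)\big),\qquad\kappa S(u)\to-2w.\]
For all $u\in[0,4]$ we also have $|C_A|\lesssim(1+|w|)^{-3}$, $|C_B|\le1$, and $\kappa|S(u)|\lesssim1+|w|$. Dominated convergence gives, locally uniformly in $\rho$ and with a constant $c_*\ne0$,
\begin{equation}\label{eq:second}
\partial_a^2\E[v_0(4)]\big|_{a=0}=\frac{\alpha^2}{N\kappa}\big(c_*I(\rho)+o(1)\big),\qquad I(\rho):=\int_\R w\,g(w+\pi\rho)\,g\big(\tfrac12(w-\pi\rho)\big)\,dw.
\end{equation}

\step3{Conclusion.}
The function $I$ is rapidly decreasing. By a linear change of variables, $\int\rho I(\rho)\,d\rho$ is a nonzero multiple of
\[\iint(w_1^2-w_2^2)\,g(w_1)g(\tfrac12w_2)\,dw_1dw_2=-6\Big(\int g\Big)\Big(\int w^2g\Big).\]
The last two integrals equal $2\pi\mathfrak m(0)$ and $-2\pi\mathfrak m''(0)$, where $\mathfrak m$ is the one-dimensional marginal of $f_A$. Both are positive, as $f_A$ is radial and nonincreasing. Hence $I\not\equiv0$. Since $I$ decays, its $m$-th finite difference with step $1$ is nonzero at some point.

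Outside an event of probability $O(N^{-\infty})$, we have $\kappa\big||A|/N-\theta\big|\le N^{-\eta/2}$. On that event the second variation is $O(\kappa)$. Thus~\eqref{eq:second} also holds for $\partial_a^2p(\frac12+\rho/\kappa,0)$. By the mean value theorem for finite differences, there is $\theta=\frac12+O(1/k)$ with
\[|\partial_\theta^m\partial_a^2p(\theta,0)|\gtrsim\alpha^2N^{-1}k^{m-1}.\]
Apply Lemma~\ref{lem:Taylor} to the middle term in~\eqref{eq:Russo}. For some $|a|\le1$, we obtain
\[\Big|\int(\phi_0\otimes\cdots\otimes\phi_m)G_N^{m+1}\Big|\gtrsim N^{-m-1-2\eta}k^{m-1-2s}\gtrsim N^{-\frac m2-s-\frac32-(m+1)\eta},\]
as required.

It remains to produce the term $N^{-m}$. In the same setting, take $a=0$ and $\phi_0:=(v\cdot e_1)^2\phi_1$. Then~\eqref{eq:Russo} holds with $p=\E[v_0(4)^2\,|\,0\in A]$. As $N\uparrow\infty$, this converges to a positive multiple of $\cos^2(4\sqrt{2\theta})+2\theta\sin^2(4\sqrt{2\theta})$, which is not a polynomial in $\theta$. Taking finite differences again, we find $\theta\in[\frac13,\frac23]$ with $|\partial_\theta^mp|\gtrsim1$. This gives a lower bound of order $N^{-m}$ in~\eqref{eq:Russo}, and a fortiori in total variation. Theorem~\ref{th:opt} is proved.\qed

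\end{document}
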